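\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath}
\usepackage{fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Dispersal laws and directional persistence\\ of correlated Gaussian random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a correlated Gaussian random walk (CGRW) each step is a function of the preceding step, called the strategy, plus Gaussian noise. Bagarti calculated the dispersal for two strategies in one dimension, in limiting cases. Here the possible dispersal laws are determined for arbitrary strategies, noise strengths and dimensions. A function $f(n)$ whose growth lies between two powers is, up to constant factors, the mean square displacement of some CGRW if and only if it is at least of order $n^{2/3}(\ln n)^{1/3}$. Thus one step of memory can produce subdiffusion, and the slowest law is known including its logarithm. Directional persistence is then shown to place no restriction on the dispersal exponent. Every exponent in $[2/3,\infty)$ occurs together with every persistence probability in $(0,1)$. In particular it occurs for a walker whose directions are exactly independent fair coin tosses.
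\end{abstract}

\section{Introduction}
Correlated random walks are a standard description of the movement of cells and animals \cite{codling}. They go back to Taylor \cite{taylor}, Goldstein \cite{gold} and Patlak \cite{patlak}, and the mean square displacement formula of Kareiva and Shigesada \cite{ks} is widely used to compare them with observed paths. Bagarti \cite{bagarti} introduced the correlated Gaussian random walk (CGRW), in which the mean of a step is an arbitrary function of the preceding step. For two such functions in one dimension he obtained limiting forms of the displacement density, with mean square displacement of order $n$ or $n^2$. He also argued that correlated steps need not be directionally persistent.

Anomalous dispersal has since been established in several related models. Superdiffusive limits were found by C\'enac et al.\ \cite{cenac} for persistent walks with memory of variable length, and by Fournier and Tardif \cite{ft} and Bre\v{s}ar et al.\ \cite{bresar} for particles with a Markovian velocity. Kumar, Harbola and Lindenberg \cite{khl} obtained subdiffusion for a walker who remembers its whole history. The closest general lower bounds on dispersal are those for sums along a Markov chain. Sethuraman and Varadhan \cite{sv} gave one in terms of the contraction coefficient. Peligrad \cite{peligrad} proved the sharp bound $\Var S_n\ge\frac{1-\rho_1}{1+\rho_1}\sum_k\Var x_k$, where $\rho_1$ is the maximal correlation of consecutive steps. These bounds degenerate as $\rho_1\to1$, so they do not say how slowly a CGRW can spread. We know of no earlier bound on the growth law that holds for all strategies, and of no earlier subdiffusive CGRW.

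The purpose of this article is to find all the regular dispersal laws of the CGRW and to decide how they are related to persistence. The model and the results are stated in Sec.~2. In Sec.~3 we prove a lower bound valid for every strategy. In Sec.~4 we construct a strategy for each law that this bound permits. In Sec.~5 we show that the persistence can be prescribed at the same time, and Sec.~6 concludes.

Several ideas are taken from elsewhere. The martingale decomposition in Sec.~3 is the one used in Refs.~\cite{sv,peligrad}, and the entropy calculus is in the style of the sumset inequalities of Ruzsa and Tao \cite{tao}. Passing information through a quantized action is the mechanism behind Witsenhausen's counterexample in control theory \cite{wits,ms}, for which Grover, Park and Sahai \cite{gps} matched quantizing strategies with information-theoretic lower bounds. The removal of randomness in Sec.~5 follows Dvoretzky, Wald and Wolfowitz \cite{dww} and Lindenstrauss \cite{lind}, and uses an inequality of Borwein and Erd\'elyi \cite{be}.

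\section{The CGRW in $R^d$}
Let $\xi_1,\xi_2,\ldots$ be independent standard Gaussian vectors in $R^d$. A CGRW with noise strength $\sigma>0$ and strategy $\mu:R^d\to R^d$ is given by
\begin{equation}
x_k=m_k+\sigma\xi_k,\qquad m_{k+1}=\mu(x_k),\qquad S_n=x_1+\cdots+x_n .
\end{equation}
Here $\mu$ is any Borel function, and the first mean $m_1$ is a random vector independent of the noise. The walker sees only its last step. It knows neither its position nor the time. We write $\langle S_n^2\rangle=\E|S_n|^2$ and $\Var X=\E|X-\E X|^2$, and $\mathcal F_k$ is the $\sigma$-field generated by $m_1,\xi_1,\ldots,\xi_k$. The notation $u_n\asymp v_n$ means that $u_n/v_n$ is bounded above and below by positive constants.

The first result relates dispersal to the length of the steps. Put
\[
\ell_n^2=\frac1n\sum_{k=1}^n\Var x_k,\qquad g(t)=\frac{\sqrt{\ln(2+t)}}{2+t}.
\]
The function $g$ is decreasing on $[0,\infty)$ and smaller than $1$.

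\medskip\noindent\textbf{Result 1.} \emph{There is a constant $c_d>0$, depending only on $d$, such that every CGRW with square integrable steps satisfies, for all $n\ge1$,}
\begin{equation}\label{low1}
\Var S_n\ge c_d\,\sigma^2\,n\,g(\ell_n/\sigma),
\end{equation}
\begin{equation}\label{low2}
\frac1n\sum_{k=1}^n\Var S_k\ge c_d\,\sigma^2\,n^{2/3}(\ln n)^{1/3}.
\end{equation}
\emph{This remains true if the strategy is allowed to change from step to step.}

\medskip
We call $f:[1,\infty)\to(0,\infty)$ \emph{regular} if there are $0<a\le b$ such that
\begin{equation}\label{reg}
(t/s)^a\le f(t)/f(s)\le(t/s)^b\qquad(1\le s\le t).
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Let $d\ge1$ and $\sigma>0$, and let $f$ be regular. A CGRW with $\langle S_n^2\rangle\asymp f(n)$ exists if and only if}
\begin{equation}\label{thr}
\liminf_{n\to\infty}\frac{f(n)}{n^{2/3}(\ln n)^{1/3}}>0 .
\end{equation}
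\emph{In that case it can be chosen so that $\Var S_n\asymp f(n)$ as well.}

\medskip
One time-independent strategy serves for all $n$. The choice $f(t)=t^{2/3}(\ln et)^{1/3}$ shows that Eq.~\eqref{low2} is sharp. The same walk has $\ell_n^2\le Cf(n)$, so it also attains Eq.~\eqref{low1} up to a constant factor.

In one dimension, directional persistence is measured in Ref.~\cite{bagarti} by the probability $p_n$ that $n$ consecutive steps go in a given direction. Zero persistence means $p_n=2^{-n}$. We say that a walk has \emph{persistence $\rho$} if the signs of its steps form a Markov chain which starts with a fair coin toss and repeats its last value with probability $\rho$. Then $p_n=\frac12\rho^{\,n-1}$, and for $\rho=1/2$ the signs are independent. In $R^d$ we require this of every coordinate.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that $f$ is regular, satisfies Eq.~\eqref{thr}, and has $\sum_nf(n)^{-3/2}<\infty$. Then for every $\rho\in(0,1)$ the walk in Result 2 can be chosen with persistence exactly $\rho$.}

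\medskip
Result 3 applies to $f(t)=t^\gamma$ for $\gamma>2/3$ and to $f(t)=t^{2/3}\ln(et)$. Hence for every $d$, $\sigma$ and $\rho$, the finite values of the exponent $\lim\ln\langle S_n^2\rangle/\ln n$ among CGRWs of persistence $\rho$ are exactly the numbers in $[2/3,\infty)$.

A rough count, which is not used in the proofs, explains the threshold. Take $\sigma=1$ and suppose the walker jumps between sites arranged so that a step identifies both its starting site and its target. After the jump the walker can read off the noise. It rounds the noise to precision $1/N$ and records the rounded value in its choice among $N$ next targets. This needs about $N^2$ distinguishable steps. They must be about $w=\sqrt{\ln N}$ apart to be read reliably, so they have length $R\sim N^2w$. Only the rounding errors accumulate, with variance $n/N^2\sim nw/R$ after $n$ steps. Setting this equal to $R^2$ gives $R^2\sim n^{2/3}(\ln n)^{1/3}$.

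Replacing $\mu(x)$ by $\mu(\sigma x)/\sigma$ reduces every statement to $\sigma=1$, which we assume from now on. The standard Gaussian density is $\phi$, and in one dimension its distribution function is $\Phi$.

\section{The slowest dispersal of a CGRW in $R^d$}
In this section $c$ and $C$ are positive constants depending only on $d$. For $r>0$ let $[X]_r=\lfloor X/r\rfloor\in\mathbb Z^d$ be the index of the cube of side $r$ containing $X$. Let $H$ be the Shannon entropy and $H_r(X)=H([X]_r)$.

\subsection{Two estimates}
If $\hat X$ is a function of a discrete random variable $Z$, then
\begin{equation}\label{ent}
H([X]_r\mid Z)\le\frac d2\ln\!\left(1+\frac{\E|X-\hat X|^2}{r^2}\right)+C .
\end{equation}
To see this, put $N=[X]_r-[\hat X]_r$ and let $U$ be independent and uniform on the unit cube. The left side is at most $H(N)$, which equals the differential entropy of $N+U$. Now $|N+U|\le|X-\hat X|/r+2\sqrt d$, and the Gaussian maximizes differential entropy at a given second moment. This gives Eq.~\eqref{ent}.

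The second estimate uses the Gaussian form of the noise. Let $m$ be a random vector independent of a standard Gaussian $\xi$, and let $G(m+\xi)$ be square integrable. Put $W=\E[G(m+\xi)\mid m]$ and $v=\E|G(m+\xi)-W|^2$. Then
\begin{equation}\label{overlap}
\E\big|W-\E[W\mid[m]_r]\big|^2\le2e^{dr^2/4}\,v .
\end{equation}
For the proof let $F(m)$ and $v(m)$ be the conditional mean and variance of $G(m+\xi)$ given $m$. Multiply
\[
|F(m)-F(m')|\le|G(x)-F(m)|+|G(x)-F(m')|
\]
by $\sqrt{\phi(x-m)\phi(x-m')}$, whose integral is $e^{-|m-m'|^2/8}$, and integrate over $x$. The Cauchy--Schwarz inequality gives
\[
|F(m)-F(m')|^2\le2e^{|m-m'|^2/4}\big(v(m)+v(m')\big).
\]
Now let $m'$ be a conditionally independent copy of $m$ given $[m]_r$. Then $|m-m'|^2\le dr^2$, and the left side of Eq.~\eqref{overlap} equals $\frac12\E|F(m)-F(m')|^2$. This proves Eq.~\eqref{overlap}.

\subsection{Entropy balance for a single step}
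Fix $n$ and put $\epsilon^2=\Var S_n/n$. For $1\le k\le n$ define
\[
W_k=\E[x_k+\cdots+x_n\mid\mathcal F_{k-1}],\qquad\Delta_k=x_k+W_{k+1}-W_k,\qquad v_k=\E|\Delta_k|^2,
\]
with $W_{n+1}=0$. The $\Delta_k$ are martingale differences and $S_n=W_1+\sum_k\Delta_k$, so $\sum_kv_k\le n\epsilon^2$. Since $\Delta_n=\xi_n$, we also have $\epsilon^{-2}\le n$. The definition of $\Delta_k$ can be written as
\begin{equation}\label{id}
W_k-W_{k+1}-m_k=\xi_k-\Delta_k .
\end{equation}

Let $\epsilon_0<1$ be a small constant depending on $d$. If $\epsilon\ge\epsilon_0$, then Eq.~\eqref{low1} holds because $g<1$. Assume therefore that $\epsilon<\epsilon_0$, and set
\[
w=\Big\lfloor\sqrt{(8/d)\ln(1/\epsilon)}\Big\rfloor\ge1,\qquad\lambda=d\ln(1/\epsilon),\qquad\eta_k=1+\ln(1+v_k/\epsilon^2).
\]
Note that $\sum_k\eta_k\le2n$.

By the Markov property $W_k$ is a function of $m_k$, and $x_k+W_{k+1}$ is a function of $x_k=m_k+\xi_k$. This is also true for a time-dependent strategy. So Eq.~\eqref{overlap} applies with $W=W_k$ and $v=v_k$. Taking $r=1$ there and using Eq.~\eqref{ent}, we get $H([W_k]_\epsilon\mid[m_k]_1)\le C\eta_k$. Hence
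\begin{equation}\label{A}
H_\epsilon(W_k)\le H_1(m_k)+C\eta_k .
\end{equation}
Taking $r=w$, we obtain a function $\tilde W_k$ of $[m_k]_w$ with
\begin{equation}\label{tilde}
\E|W_k-\tilde W_k|^2\le2v_k/\epsilon^2 .
\end{equation}

We need three more inequalities. First, by Eq.~\eqref{id} the vector $w[W_k]_w-w[W_{k+1}]_w$ estimates $m_k$ with mean square error at most $C(w^2+v_k)$. By Eq.~\eqref{ent},
\begin{equation}\label{B}
H_w(m_k)\le H_w(W_k)+H_w(W_{k+1})+C\eta_k .
\end{equation}

Second, the fresh noise creates entropy between the scales $\epsilon$ and $1$. Let $V=W_k-m_k-\xi_k=W_{k+1}-\Delta_k$. Given $m_k$, the vector $V$ is a translate of a standard Gaussian. Each cube of side $\epsilon$ then has conditional probability at most $\epsilon^d$, and $H([V]_1\mid m_k)\le C$. Therefore
\[
H([V]_\epsilon\mid[V]_1)\ge H([V]_\epsilon\mid[V]_1,m_k)\ge H([V]_\epsilon\mid m_k)-H([V]_1\mid m_k)\ge\lambda-C .
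\]
Since $H([V]_1\mid[V]_\epsilon)\le C$, it follows that $H_\epsilon(V)\ge H_1(V)+\lambda-C$. For $r=\epsilon$ and $r=1$, Eq.~\eqref{ent} gives $|H_r(V)-H_r(W_{k+1})|\le C\eta_k$. Thus
\begin{equation}\label{C}
H_\epsilon(W_{k+1})\ge H_1(W_{k+1})+\lambda-C\eta_k .
\end{equation}

Third, the entropy of $m_k$ between the scales $1$ and $w$ is inherited by $W_{k+1}$. Put $Z=[m_k]_w$. As $w$ is an integer, $[X]_w$ is a function of $[X]_1$, and
\[
D_k:=H_1(m_k)-H_w(m_k)=H([m_k]_1\mid Z)\in[0,\,d\ln w].
\]
The chain rule gives
\[
D_k\le H([W_{k+1}]_w\mid Z)+H([W_{k+1}]_1\mid[W_{k+1}]_w)+H([m_k]_1\mid[W_{k+1}]_1,Z).
\]
By Eqs.~\eqref{id} and \eqref{tilde}, the vector $\tilde W_k-wZ$ estimates $W_{k+1}$ with mean square error at most $C(w^2+v_k/\epsilon^2)$. Likewise $\tilde W_k-[W_{k+1}]_1$ estimates $m_k$ with mean square error at most $C(1+v_k/\epsilon^2)$. The first and third terms are therefore at most $C\eta_k$, and
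\begin{equation}\label{D}
H_1(W_{k+1})\ge H_w(W_{k+1})+D_k-C\eta_k .
\end{equation}

\subsection{The lower bound}
We apply Eq.~\eqref{A} at time $k+1$, then Eq.~\eqref{C}, then Eq.~\eqref{D}. For $1\le k<n$ this gives
\[
H_w(m_{k+1})+D_{k+1}-D_k\ge\lambda+H_w(W_{k+1})-C(\eta_k+\eta_{k+1}).
\]
Write $\Sigma_m=\sum_{k=2}^nH_w(m_k)$ and $\Sigma_W=\sum_{k=2}^nH_w(W_k)$, and sum over $k$. The terms $D_k$ telescope. Both $D_n$ and $\lambda$ are at most $Cn$, because $\epsilon^{-2}\le n$. Hence
\[
\Sigma_m\ge n\lambda+\Sigma_W-Cn .
\]
Summing Eq.~\eqref{B} over $2\le k\le n$ gives $\Sigma_m\le2\Sigma_W+Cn$. Eliminating $\Sigma_W$, we find
\begin{equation}
\Sigma_m\ge2n\lambda-Cn .
\end{equation}

On the other hand $\Var m_k\le\Var x_k$. So Eq.~\eqref{ent} with $\hat X=\E m_k$, together with the concavity of the logarithm, gives
\[
\Sigma_m\le\frac{nd}2\ln(1+\ell_n^2/w^2)+Cn .
\]
Thus $1+\ell_n^2/w^2\ge c\epsilon^{-4}$. If $\epsilon_0$ is small enough, this implies
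\begin{equation}
\epsilon^2\ge c\,w/\ell_n .
\end{equation}
If $\epsilon^2\le(2+\ell_n)^{-1/2}$, then $w\ge c\sqrt{\ln(2+\ell_n)}$ and so $\epsilon^2\ge cg(\ell_n)$. Otherwise $\epsilon^2>(2+\ell_n)^{-1/2}\ge cg(\ell_n)$. This proves Eq.~\eqref{low1}.

For Eq.~\eqref{low2} let $Q^2=\frac1n\sum_{k\le n}\Var S_k$, so that $Q\ge1$. Since $\Var x_k\le2\Var S_k+2\Var S_{k-1}$, we have $\ell_j\le3Q$ for $n/2\le j\le n$. Summing Eq.~\eqref{low1} over these $j$ gives $Q^2\ge cn\,g(3Q)$, that is,
\[
Q^3\ge cn\sqrt{\ln(2+3Q)} .
\]
This gives first $Q\ge cn^{1/3}$ and then $Q^3\ge cn\sqrt{\ln n}$. Result 1 is proved.

The necessity of Eq.~\eqref{thr} in Result 2 follows. Indeed, if $\langle S_n^2\rangle\asymp f(n)$, then the steps are square integrable, and the left side of Eq.~\eqref{low2} is at most a constant times $f(n)$ because $f$ is increasing.

\section{CGRW in $R$ with a prescribed dispersal law}
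We now prove that Eq.~\eqref{thr} is sufficient. It is enough to treat $d=1$, since in $R^d$ the coordinates can be run as independent copies of the same walk. The construction contains a parameter $\rho\in(0,1)$ which is needed in Sec.~5. For Result 2 any value will do.

Choose $\bar\rho$ with $\max(\rho,1-\rho)<\bar\rho<1$. Then choose $\theta>1$ and an odd integer $u\ge3$ such that
\[
\alpha:=\bar\rho\,\theta+\theta^{-u}<1 .
\]
Put $A=4u$, $\nu_0=b+2$ and $B=24\nu_0+72$. The walker passes through \emph{levels} $j\ge j_0$. The parameters of level $j$ are
\begin{equation}
R=A^j,\quad f(T)=R^2,\quad K=\frac{\sqrt T}{R},\quad w=\sqrt{B\ln R},\quad L=\left\lceil\frac{4\ln T}{\ln\theta}\right\rceil ,
\end{equation}
and we attach the index $j$ to them when necessary. Steps at this level will have length of order $R$, and the walker will stay there for a time of order $T$. By Eq.~\eqref{reg}, $f$ is continuous and strictly increasing, $T$ is well defined for large $j$, and
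\begin{equation}\label{ratio}
A^{2/b}\le T_{j+1}/T_j\le A^{2/a}.
\end{equation}

We may multiply $f$ by a constant. By Eq.~\eqref{thr} we can therefore assume that $f(t)\ge\kappa t^{2/3}(\ln t)^{1/3}$, with $\kappa$ as large as we wish. For large $j$ we have $T\le R^3$ and $R\le T^b$, so
\[
wK^2\le\sqrt{Bb}\;T\sqrt{\ln T}/R^2\le\sqrt{Bb}\,\kappa^{-3/2}R .
\]
Let $\beta>0$ be a small constant, to be fixed in Sec.~4.1. Taking first $\kappa$ and then $j_0$ large, we have at all levels $L\ge u$ and
\begin{equation}\label{room}
w\big(K^2+(L+u+1)^3\big)\le\beta R .
\end{equation}
In Secs.~4.1--4.3 the constants $c,C$ depend neither on $j$ nor on $j_0$, and $j_0$ is increased when needed.

\subsection{The admissible mean steps}
Fix a level. A \emph{zone} is an integer $r$ with $|r|\le L+1$. From a zone with $|r|\le L$ there are two \emph{moves} $r\to r^\pm$, where
\[
(r^+,r^-)=(r+1,\,r-u)\ \text{ if }r\ge0,\qquad(r^+,r^-)=(r+u,\,r-1)\ \text{ if }r<0 .
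\]
Every move changes the parity of the zone. Put $N_r=\lceil K/(|r|+u)^2\rceil$. Then $N_r\le4N_s$ whenever $|r-s|\le u$, and Eq.~\eqref{room} gives
\begin{equation}\label{small}
wN_r^2\le2\beta R\,(|r|+u)^{-3}.
\end{equation}

In zone $r$ the noise is rounded by the odd step function
\[
q_r(t)=\sgn(t)\,\ln\frac{N_r}{\lceil N_re^{-|t|}\rceil}.
\]
It takes fewer than $2N_r$ values. Since $\ln(\lceil z\rceil/z)\le1/z$ for $z>0$, it satisfies
\begin{equation}\label{quant}
|q_r(t)|\le|t|,\qquad|t-q_r(t)|\le e^{|t|}/N_r .
\end{equation}
We list its values on $[-w,w]$ as $q_{r,1},q_{r,2},\ldots$.

Let $\psi(s)=s+\frac1{10}\sqrt{1+s^2}$. Zone $s$ contains the \emph{sites}
\[
z(s,i)=R\psi(s)+\begin{cases}5w\,i,&s\text{ even},\\5w\cdot32N_s\,i,&s\text{ odd},\end{cases}\qquad1\le i\le8N_s .
\]
A \emph{label} $(r,i,s,i')$ consists of a move $r\to s$, an index $1\le i\le8N_r$, and the index $i'$ of a value $q_{r,i'}$. Note that $i'\le2N_r\le8N_s$. To this label we assign the numbers
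\begin{equation}\label{code}
m=z(s,i')-z(r,i)-q_{r,i'},\qquad y(m)=z(r,i)+q_{r,i'} .
\end{equation}
We call $m$ a \emph{codeword} and $(s,i')$ its \emph{target}. The number $y(m)$ is the walker's record of where the step begins, and $y(m)+m$ is the target site.

We claim that for small $\beta$ different labels give codewords at least $3w$ apart, so that $y(m)$ is well defined, and that
\begin{equation}\label{size}
0.8R\le|m|\le1.2uR,\qquad\sgn m=\sgn(s-r).
\end{equation}
To prove this, write $m=R(\psi(s)-\psi(r))+5w\zeta-q_{r,i'}$. The integer $\zeta$ equals $32N_si'-i$ for even $r$ and $i'-32N_ri$ for odd $r$. Because $1\le i\le32N_s$ and $1\le i'\le32N_r$, in both cases $\zeta$ determines $(i,i')$ for a given move. Codewords of the same move are therefore at least $5w-2w=3w$ apart.

By Eq.~\eqref{small}, all codewords of the move $r\to s$ lie within $C\beta R(|r|+u)^{-3}$ of its centre $R(\psi(s)-\psi(r))$. As $0.9\le\psi'\le1.1$, Eq.~\eqref{size} follows, and the centres of moves with different increments $s-r$ are at least $R$ apart. Now consider moves with the same increment $e$. Since $\psi''(t)=\frac1{10}(1+t^2)^{-3/2}$, the function $r\mapsto\psi(r+e)-\psi(r)$ is strictly monotone, and it changes by at least $c(|r|+u)^{-3}$ when $r$ is replaced by $r\pm1$. So the centres of two such moves, starting from $r\ne r'$, differ by at least
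\[
cR\max\{(|r|+u)^{-3},(|r'|+u)^{-3}\}.
\]
For small $\beta$ this exceeds the sum of the two spreads plus $3w$, again by Eq.~\eqref{small}. The claim is proved.

Let $M_j$ be the set of codewords of level $j$, and $M=\bigcup_jM_j$. The \emph{cell} of $m\in M_j$ is $[m-w_j,m+w_j]$. It lies in $\{R_j/2\le|x|<R_{j+1}/2\}$, so the cells of all levels are disjoint. For $x\in R$ let $j(x)$ be the largest $j\ge j_0$ with $R_j/2\le|x|$, or $j_0$ if there is none. Finally let $m_j^\pm\in M_j$ be the codewords with labels $(0,1,0^\pm,1)$. We call them the \emph{restart pair} of level $j$.

\subsection{The strategy}
We first describe a lottery for the next mean, given the last step $x$. It begins by selecting a pair of codewords, one positive and one negative.
\begin{itemize}
\item Suppose $x=m+t$ lies in the cell of $m\in M_j$, and $m$ has target $(r,i)$. With probability $1/T_j$ the restart pair of level $j+1$ is selected. Otherwise:
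\begin{itemize}
\item if $|r|\le L_j$, the pair of level $j$ with labels $(r,i,r^\pm,i')$ is selected, where $q_{r,i'}=q_r(t)$. We call this a \emph{regular} transition;
\item if $|r|=L_j+1$, the restart pair of level $j$ is selected.
\end{itemize}
\item If $x$ lies in no cell, the restart pair of level $j(x)$ is selected.
\end{itemize}
From the selected pair $m^+>0>m^-$ the lottery takes $m^+$ with the probability $\pi$ determined by
\begin{equation}\label{fair}
\pi\Phi(m^+)+(1-\pi)\Phi(m^-)=\begin{cases}\rho,&x>0,\\1-\rho,&x\le0.\end{cases}
\end{equation}
By Eq.~\eqref{size}, $1-\bar\rho\le\pi\le\bar\rho$ when $j_0$ is large.

The line splits into countably many bounded intervals $I$ on which the lottery is constant. We take each of them to lie on one side of the origin, and either inside one cell or outside all cells. Let $\pi_I(m')$ be the probability of the outcome $m'$ on $I$. There are at most four outcomes.

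A strategy has to be deterministic. We therefore partition each $I$ into Borel sets $I_{m'}$, one for each outcome, and put $\mu=m'$ on $I_{m'}$. If $I$ lies in the cell of $m$, we require
\begin{equation}\label{pure}
\int_{I_{m'}}\phi(x-m)\,dx=\pi_I(m')\int_I\phi(x-m)\,dx\qquad\text{for every outcome }m'.
\end{equation}
This is achieved by cutting $I$ into consecutive subintervals. The estimates below hold for every partition with this property. The first mean $m_1$ is drawn from the restart pair of level $j_0$, with weights such that $\E\Phi(m_1)=1/2$. Then $(m_k)$ is a Markov chain on $M$.

\subsection{Estimates for a single step}
For $m\in M$ with target zone $r$ put $h(m)=\theta^{|r|}$. Since $y(m)+m$ is the target site,
\begin{equation}\label{ybound}
|y(m)|\le CR\,(1+|r|)\le CR\,h(m)^{1/2}.
\end{equation}
Fix $m\in M_j$ with target $(r,i)$, and write $h=h(m)$. Let $x=m+\xi$ and $m'=\mu(x)$, and let $R',T',h'$ be the quantities belonging to $m'$. The error that this step makes in the walker's record is
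\[
\delta=y(m)+x-y(m').
\]

The event $|\xi|>w$, on which the step may be misread, is negligible. The level of $m'$ is at most $j(x)+1$, so $R'\le C(R+|\xi|)$. Moreover $1\le T'\le R'^3$, $h'\le CR'^{12}$ and $|y(m')|\le CR'^2$. Hence $|\delta|$, $\delta^2$ and $T'^\nu h'$ with $|\nu|\le\nu_0$ are all at most $C(R+|\xi|)^{3\nu_0+12}$. We have $P(|\xi|>w)\le2R^{-B/2}$. By the Cauchy--Schwarz inequality, the contribution of this event to the expectation of each of these quantities is at most
\begin{equation}\label{neg}
CR^{3\nu_0+12-B/4}=CR^{-3\nu_0-6}\le CT^{-\nu_0-2}.
\end{equation}

On the event $|\xi|\le w$, Eq.~\eqref{pure} says that $m'$ follows the lottery. The level rises by one with probability $1/T$ and is otherwise unchanged. By Eqs.~\eqref{ratio} and \eqref{neg}, for large $j_0$,
\begin{equation}\label{drift}
\E T'^{\nu_0}\le T^{\nu_0}+CT^{\nu_0-1},\qquad\E T'^{-\nu_0}\le T^{-\nu_0}-cT^{-\nu_0-1},
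\end{equation}
where $0<c<1$. A regular transition with $|r|\ge u$ multiplies $h$ by $\theta$ with probability at most $\bar\rho$, and otherwise by $\theta^{-u}$. After a restart, or a regular transition with $|r|<u$, we have $h'\le\theta^u$. Therefore
\begin{equation}\label{hdrift}
\E[T'^\nu h']\le\alpha T^\nu h+CT^\nu\qquad(|\nu|\le\nu_0).
\end{equation}

Next we bound $\delta$. In a regular transition with $|\xi|\le w$, Eq.~\eqref{code} gives $y(m)+x=z(r,i)+\xi$ and $y(m')=z(r,i)+q_r(\xi)$. So $\delta$ is then equal to
\[
\delta_0:=(\xi-q_r(\xi))\,\mathbf 1_{|\xi|\le w}.
\]
Since $q_r$ is odd, $\E\delta_0=0$. By Eq.~\eqref{quant},
\[
\E\delta_0^2\le C/N_r^2\le C(|r|+u)^4R^2/T\le CR^2h^{1/2}/T .
\]
In a restart with $|\xi|\le w$ we have $|\delta-\delta_0|\le CR(1+|r|)\le CRh^{1/8}$. Such a restart has probability at most $h^{1/4}/T$. For $|r|\le L$ this is clear, and for $|r|=L+1$ it holds because $\theta^{L/4}\ge T$. Together with Eq.~\eqref{neg} this gives
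\begin{equation}\label{delta}
\E\delta^2\le CR^2h^{1/2}/T,\qquad|\E\delta|\le CRh^{1/2}/T .
\end{equation}

\subsection{The mean square displacement}
Now $j_0$ is fixed, and constants may depend on it. Let $\tau_k$ be the value of $T$ at the level of $m_k$, and $h_k=h(m_k)$. Put $X_k=\E\tau_k^{\nu_0}$ and $Y_k=\E\tau_k^{-\nu_0}$. Equation \eqref{drift} and Jensen's inequality give
\[
X_{k+1}\le X_k+CX_k^{1-1/\nu_0},\qquad Y_{k+1}\le Y_k-cY_k^{1+1/\nu_0}.
\]
So at each step $X_k^{1/\nu_0}$ grows by at most $C/\nu_0$, and $Y_k^{-1/\nu_0}$ grows by at least $c/\nu_0$. By H\"older's inequality, $\E\tau_k^\nu\le Ck^\nu$ for all $|\nu|\le\nu_0$. Iterating Eq.~\eqref{hdrift} and using $\alpha<1$, we obtain
\begin{equation}
\E[\tau_k^\nu h_k]\le Ck^\nu\qquad(|\nu|\le\nu_0).
\end{equation}
By Eq.~\eqref{reg}, $f(t)/f(s)\le(t/s)^a+(t/s)^b$ for all $s,t\ge1$. Hence
\begin{equation}\label{mom}
\E\big[f(\tau_k)\,h_k\,\tau_k^{-i}\big]\le Cf(k)\,k^{-i}\quad(i=0,1,2),\qquad\E\big[1/f(\tau_k)\big]\le C/f(k).
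\end{equation}
Recall that $f(\tau_k)$ is the value of $R^2$ at the level of $m_k$.

Let $\delta_k=y(m_k)+x_k-y(m_{k+1})$ and $\bar\delta_k=\E[\delta_k\mid\mathcal F_{k-1}]$. Then
\[
S_n=y(m_{n+1})-y(m_1)+\sum_{k=1}^n(\delta_k-\bar\delta_k)+\sum_{k=1}^n\bar\delta_k .
\]
The terms of the first sum are orthogonal. By Eqs.~\eqref{ybound}, \eqref{delta} and \eqref{mom},
\[
\langle S_n^2\rangle^{1/2}\le C\sqrt{f(n)}+C\Big(\sum_{k=1}^n\frac{f(k)}k\Big)^{1/2}+C\sum_{k=1}^n\frac{\sqrt{f(k)}}k\le C\sqrt{f(n)},
\]
where the last inequality uses $f(k)\le(k/n)^af(n)$.

For the opposite bound let $n\ge2$ and condition on $\mathcal F_{n-2}$. Let $R$ and $w$ belong to the level of $m_{n-1}$. Each of the two events $\{|\xi_{n-1}|\le w,\ \pm m_n>0\}$ has conditional probability at least $(1-\bar\rho)/2$. On these events $\pm(\xi_{n-1}+m_n)\ge R/2$. The conditional variance of $S_n$ is therefore at least $cR^2$, and by Eq.~\eqref{mom}
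\[
\Var S_n\ge c\,\E f(\tau_{n-1})\ge\frac{c}{\E[1/f(\tau_{n-1})]}\ge cf(n).
\]
Also $\Var S_1\ge1$. This completes the proof of Result 2.

\section{Persistence in CGRW}
The two strategies of Ref.~\cite{bagarti} show what has to be overcome. Both are bounded, so their transition densities have a common minorant of positive mass. The upper bound of Ref.~\cite{peligrad} in terms of the contraction coefficient, together with Eq.~\eqref{low1}, then gives $\Var S_n\asymp n$ for every fixed $\sigma$. The law $n^2$ found in Ref.~\cite{bagarti} thus describes small noise at fixed $n$, and not long times.

The second strategy of Ref.~\cite{bagarti} was proposed as an example of zero persistence. It has $\mu\ge0$ on the positive half-line and $\mu>0$ on an interval $(0,x_0]$. A positive step is then followed by a positive step with probability at least $1/2$, and with probability greater than $1/2$ if it falls in $(0,x_0]$. So $p_n>2^{-n}$ for all $n\ge2$, and the persistence vanishes only approximately.

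To obtain an exact sign law we must also control the rare steps that are misread. Suppose that Eq.~\eqref{pure} holds for \emph{every} interval $I$ and \emph{every} $m\in M$. Given $\mathcal F_{k-1}$ and the event $x_k\in I$, the next mean $m_{k+1}$ then has law $\pi_I$. By Eq.~\eqref{fair}, $x_{k+1}$ has the same sign as $x_k$ with conditional probability exactly $\rho$. The earlier signs are $\mathcal F_{k-1}$-measurable, and $P(x_1>0)=1/2$. So the walk has persistence $\rho$, while the estimates of Sec.~4 remain valid. It remains to find such partitions.

The number of codewords of level $j$ is at most $32\sum_rN_r^2\le C(K_j^2+L_j)$. By Eq.~\eqref{ratio}, $T_j/R_j^3\le C\int_{T_{j-1}}^{T_j}f(t)^{-3/2}dt$ for $j>j_0$. The hypothesis of Result 3 therefore gives
\begin{equation}\label{muntz}
\sum_{m\in M}\frac1{|m|}\le C\sum_j\left(\frac{T_j}{R_j^3}+\frac{L_j}{R_j}\right)<\infty .
\end{equation}

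We use the following theorem of Borwein and Erd\'elyi \cite{be} (see also Theorem 33 of Ref.~\cite{almira}), written in the variable $x=\ln t$. \emph{Let $M$ be a countable set of nonzero real numbers with $\sum_{m\in M}1/|m|<\infty$. Let $D\subset R$ have positive measure, and let $J$ be a compact interval contained in $(\operatorname{ess\,inf}D,\operatorname{ess\,sup}D)$. Then there is a constant $C$ such that $\sup_J|P|\le C\sup_D|P|$ for every finite linear combination $P$ of the functions $e^{mx}$, $m\in M$.}

It follows that these linear combinations are not dense in $L^1(E)$ for any bounded set $E$ of positive measure. Indeed, choose $J$ so that $E$ has positive measure inside $J$, to its left and to its right. Suppose that $P_i\to\mathbf 1_J$ in $L^1(E)$. By Egorov's theorem a subsequence tends to zero uniformly on a set $D\subset E\setminus J$ with positive measure on both sides of $J$. By the theorem it then tends to zero uniformly on $J$, which is a contradiction. The Hahn--Banach theorem now gives a nonzero bounded function $\omega$, supported on $E$, with
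\begin{equation}\label{omega}
\int\omega(x)\,\phi(x-m)\,dx=0\qquad\text{for all }m\in M .
\end{equation}
Here we have used $\phi(x-m)=e^{-m^2/2}\phi(x)e^{mx}$, and that $\phi$ is bounded below on $E$.

Fix an interval $I$ of positive length. Consider the families $(\chi_{m'})$ of nonnegative functions in $L^\infty(I)$, indexed by the outcomes on $I$, such that $\sum_{m'}\chi_{m'}=1$ and
\[
\int_I\chi_{m'}(x)\,\phi(x-m)\,dx=\pi_I(m')\int_I\phi(x-m)\,dx\qquad\text{for all }m\in M\text{ and all }m'.
\]
They form a convex, weak-$*$ compact set, which contains the constant family $\chi_{m'}=\pi_I(m')$. By the Krein--Milman theorem it has an extreme point. Suppose this point does not consist of indicator functions. Then two of its members are bounded below by a positive constant on a set $E$ of positive measure. We can add a small multiple of $\pm\omega$ to one of them and subtract it from the other. By Eq.~\eqref{omega} both new families are admissible, which contradicts extremality. The extreme point is therefore a partition of $I$ that satisfies Eq.~\eqref{pure} for all $m\in M$. This proves Result 3.

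For $\rho=1/2$ and $f(n)=n^\gamma$ with $2/3<\gamma<1$, the steps of this walk must be correlated, since uncorrelated steps would give $\Var S_n\ge n$. Its directions are nevertheless independent. For $\rho$ close to $1$ the walker keeps its direction over long runs and is still subdiffusive.

\section{Conclusion}
We have determined the regular dispersal laws of the CGRW for every noise strength and dimension. They are exactly the laws that grow at least as fast as $n^{2/3}(\ln n)^{1/3}$. The obstruction is the inequality \eqref{low1} between dispersal and step length, which needs no mixing or stationarity assumption. We have also shown that every persistence $\rho\in(0,1)$ is compatible with every exponent in $[2/3,\infty)$. Within this class of models, the statistics of an animal's directions alone therefore do not constrain its dispersal exponent.

The strategies constructed here mark the limits of the model and are not proposed as descriptions of real animals. They are unbounded and discontinuous, their steps lengthen with time, and for $d\ge2$ they are not isotropic. We have not decided whether an exact sign law is possible when $\sum_nf(n)^{-3/2}$ diverges, a range that differs from the threshold only on a logarithmic scale. It would also be of interest to find the slowest law for a walker who remembers a fixed number of steps greater than one.

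\end{document}
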